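# A short proof that the partition bound is quadratically tight for product distributions

Claude

*Autonomous unpublished manuscript*

## Abstract

Harsha, Jain and Radhakrishnan proved that, under a product distribution, a Boolean function can be computed with error 0.49 using $O((k\log k)^2)$ bits of communication. Here $k$ is either the logarithm of its partition bound or its information complexity. We give one short proof for both cases and improve their bound to $O(k^2)$. The players repeatedly exchange samples from their current beliefs about a hidden random variable. The analysis uses one product identity, Pinsker's inequality and the chain rule. The same idea proves the companion theorem for decision trees.

## 1. Introduction

Logarithms are base 2. Let $f:\mathcal X\times\mathcal Y\to\{0,1\}$, with $\mathcal X,\mathcal Y$ finite, and let $(X,Y)\sim\mu$.

- $\mathsf{CC}^\mu_\varepsilon(f)$ is the least worst-case cost of a deterministic protocol with error at most $\varepsilon$ under $\mu$.
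- $\mathsf{IC}^\mu_\varepsilon(f)$ is the infimum of $I(T;X\mid Y)+I(T;Y\mid X)$ over randomized protocols with error at most $\varepsilon$ under $\mu$. Here $T$ is the transcript, including the public coins. Also $\mathsf{IC}_\varepsilon(f)=\max_\mu \mathsf{IC}^\mu_\varepsilon(f)$.
- The partition bound $\mathsf{prt}_\varepsilon(f)$ of Jain and Klauck [JK] is the least value of $\sum_{z,R}w_{z,R}$ over weights $w_{z,R}\ge0$, indexed by bits $z$ and rectangles $R$, such that for all $(x,y)$,
$$\sum_z\sum_{R\ni(x,y)}w_{z,R}=1,\qquad \sum_{R\ni(x,y)}w_{f(x,y),R}\ge1-\varepsilon .$$

### Previous results

The main theorem of Harsha, Jain and Radhakrishnan [HJR, Theorem 1.1] states that for every product distribution $\mu$,
$$\mathsf{CC}^\mu_{0.49}(f)=O\big((k\log k)^2\big)\quad\text{for } k=\log\mathsf{prt}_{1/8}(f)\text{ and for }k=\mathsf{IC}_{1/8}(f).\tag{1}$$
As usual, parameters inside $O(\cdot)$ are taken to be at least 2.

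Their proof reduces the error to $1/\mathrm{poly}(k)$ and passes to the smooth rectangle bound. For information complexity this step uses a theorem of Kerenidis et al. [KLLRX]. It then finds large biased rectangles, runs a two-parameter Nisan–Wigderson recursion, and balances the resulting tree.

For information complexity, Kol [K] independently showed that a protocol of information cost $I$ under a product distribution can be simulated with $I^2\,\mathrm{polylog}\,I$ bits. Sherstov [Sh] improved this to $O(I\log^2I)$. These compression theorems start from an actual protocol, which the partition bound does not supply. I know of no other proof, and no improvement, of the partition-bound case of (1).

The analogue of (1) for decision trees is [HJR, Theorem 1.2]. Gavinsky et al. [G+] removed its logarithmic factors using query corruption and block sensitivity. Smyth [Sm] had earlier proved a related bound for approximate certificates.

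### What is new

Following Prabhakaran and Prabhakaran [PP], a **pseudotranscript** is a discrete random variable $T$ with
$$\Pr[T=t\mid X=x,Y=y]=a_t(x)\,b_t(y),\qquad a_t,b_t\ge0,$$
in which each value $t$ carries a label $z(t)\in\{0,1\}$.

**Theorem 1.** *Let $\mu$ be a product distribution. Let $T$ be a pseudotranscript with $I(T;XY)\le k$ and $\Pr[z(T)\ne f(X,Y)]\le\varepsilon$. Then for every $\eta>0$,*
$$\mathsf{CC}^\mu_{\varepsilon+2\eta}(f)\le \frac{2k(4k+9)}{\eta^5}.$$

**Corollary 2.** *For every $f$ and every product distribution $\mu$, this bound holds with $k=\log\mathsf{prt}_\varepsilon(f)$ and with $k=\mathsf{IC}^\mu_\varepsilon(f)$.*

Taking $\varepsilon=1/8$ and $\eta=1/6$ gives both parts of (1), with $O(k^2)$ in place of $O((k\log k)^2)$.

The main contribution is the proof. It needs no error reduction, biased rectangles, recursion or tree balancing. For the partition bound the estimate also appears to be new. For information complexity, Sherstov's bound remains stronger.

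Sections 2 and 3 contain the whole proof of (1). Sections 4 and 5 are not needed for it. They recover the other two theorems of [HJR], on decision trees and on the smooth rectangle bound.

### Tools and credit

Besides the inequalities of Jensen and Markov, we use only these textbook facts:

- the chain rule and data processing for mutual information;
- Pinsker's inequality, in the weak form $\sum_t(Q(t)-P(t))_+\le\sqrt{D(P\|Q)}$, where $u_+=\max(u,0)$;
- $I(U;V)=\mathbb E\,D(P_{U|V}\|P_U)\le\mathbb E\,D(P_{U|V}\|q)$ for every fixed distribution $q$.

The observation that transcripts and partition-bound solutions are both pseudotranscripts is from [PP]. Identity (2) below is a relative of the four-rectangle identity in the proof of [HJR, Lemma 2.7]. Stopping at a round that reveals little is a familiar device from agreement protocols [A, KS] and correlation rounding [RT]. Lemma 4 is a weak form of a result of Harsha, Jain, McAllester and Radhakrishnan [HJMR], and we prove it in full.

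## 2. Proof of Theorem 1

Put $p(x,y)=\Pr[z(T)=1\mid X=x,Y=y]$. We write $p,f,a_t,b_t$ for the random variables $p(X,Y),f(X,Y),a_t(X),b_t(Y)$. The error hypothesis says that $\mathbb E|f-p|\le\varepsilon$.

The players never see $T$. In each round, each of them announces a random guess for it. We show that if $p$ is far from constant, then the guesses reveal information about $T$. At most $k$ bits can be revealed in total, so $O(k)$ rounds suffice for fixed $\eta$. Each round costs $O(k+1)$ bits on average.

### 2.1 One round

**Lemma 3.** *Let $X,Y$ be independent and let $T$ be a pseudotranscript. Draw $A\sim P_{T|X}$ and $B\sim P_{T|Y}$, so that $T,A,B$ are independent given $(X,Y)$. Then*
$$\operatorname{Var}(p)\le\sqrt{I(T;AB)}.$$

*Proof.* Consider four distributions on pairs $(s,t)$. The formulas follow from the independence of $X$ and $Y$.
$$
\begin{aligned}
P_\emptyset(s,t)&=\mathbb E[a_s]\,\mathbb E[a_t]\cdot\mathbb E[b_s]\,\mathbb E[b_t] &&\text{(two independent copies of }T),\\
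P_1(s,t)&=\mathbb E[a_sa_t]\cdot\mathbb E[b_s]\,\mathbb E[b_t] &&\text{(the pair }(T,A)),\\
P_2(s,t)&=\mathbb E[a_s]\,\mathbb E[a_t]\cdot\mathbb E[b_sb_t] &&\text{(the pair }(T,B)),\\
P_{12}(s,t)&=\mathbb E[a_sa_t]\cdot\mathbb E[b_sb_t] &&\text{(two independent draws of }T\text{ on the same input)}.
\end{aligned}
$$
By inspection,
$$P_\emptyset\,P_{12}=P_1\,P_2.\tag{2}$$

For $u,v\ge0$ we have $1-uv\le(1-u)_++(1-v)_+$. Indeed, it suffices to check this for $u,v\le1$, where it says $(1-u)(1-v)\ge0$. Take $u=P_1/P_\emptyset$ and $v=P_2/P_\emptyset$. By (2), at every pair $(s,t)$,
$$P_\emptyset-P_{12}\le(P_\emptyset-P_1)_++(P_\emptyset-P_2)_+ .\tag{3}$$
Where $P_\emptyset=0$, (3) holds trivially.

Sum (3) over the pairs with $z(s)\ne z(t)$. The left side becomes
$$2\,\mathbb E[p]\,\mathbb E[1-p]-2\,\mathbb E[p(1-p)]=2\operatorname{Var}(p).\tag{4}$$
The distribution $P_\emptyset$ is the product of the marginals of $P_1$, and also of $P_2$. So by Pinsker's inequality the right side is at most
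$$\sqrt{I(T;A)}+\sqrt{I(T;B)}\le2\sqrt{I(T;AB)}.\qquad\square$$

### 2.2 Sending a sample

**Lemma 4.** *Suppose both players know a discrete distribution $q$, and Alice knows a distribution $P$ with $D=D(P\|q)<\infty$. Using public coins, she can convey an exact sample from $P$ by a prefix-free message of expected length at most $4D+9$.*

*Proof.* Let the level $\ell(t)$ be the least integer $\ell\ge1$ with $P(t)\le2^\ell q(t)$. Let $\pi$ be the law of $\ell(t)$ for $t\sim P$. By Jensen's inequality and $\mathbb E_P[q/P]\le1$,
$$\mathbb E_\pi[\ell]\le1+\mathbb E_P\log(1+P/q)=1+D+\mathbb E_P\log(1+q/P)\le D+2 .$$

The public coins give independent samples $t_1,t_2,\dots$ from $q$. Alice privately draws $\ell\sim\pi$ and scans the list. She accepts an entry $t$ of level $\ell$ with probability $P(t)/(2^\ell q(t))$, and rejects entries of other levels. Let $J$ be the first accepted position.

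Given $\ell$, the law of $t_J$ is $P$ conditioned on level $\ell$. Hence $t_J\sim P$. Given $\ell$, the position $J$ is geometric with mean $2^\ell/\pi(\ell)$. Using Jensen's inequality twice, and $\sum_{\ell\ge1}2^{-\ell}=1$,
$$\mathbb E\log J\le\mathbb E_\pi\log\frac{2^\ell}{\pi(\ell)}=2\,\mathbb E_\pi[\ell]+\mathbb E_\pi\log\frac{2^{-\ell}}{\pi(\ell)}\le2D+4 .$$
Alice sends $\lfloor\log J\rfloor$ zeros followed by $J$ in binary. This takes at most $2\log J+1$ bits. $\square$

### 2.3 The protocol

Start with the empty history $H_0$. In round $i=0,1,\dots$, using fresh coins:

> Alice announces a sample $A_i\sim P_{T|X,H_i}$, and Bob announces a sample $B_i\sim P_{T|Y,H_i}$. The new history is $H_{i+1}=(H_i,A_i,B_i)$.

The history records only the samples, not the bits used to convey them. The variable $T$ is drawn from $P_{T|XY}$ independently of the players' coins. Thus $T$ and $H_i$ are independent given $(X,Y)$, and
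$$I(T;XYH_i)=I(T;XY)\le k.\tag{5}$$

The probability $\Pr[H_i=h\mid x,y]$ is a function of $x$ times a function of $y$, since each sample contributes a factor involving only one input. Therefore, conditioned on $H_i=h$, the inputs are still independent. Under this conditioning $T$ is still a pseudotranscript with the same $a_t$, $b_t$ and $p$. So Lemma 3 applies to $(T,A_i,B_i)$ given $H_i=h$.

**Number of rounds.** Let $r=\lfloor k/\eta^4\rfloor+1$. By the chain rule and (5),
$$\sum_{i=0}^{r-1}I(T;A_iB_i\mid H_i)=I(T;H_r)\le k .$$
So we can fix $m\le k/\eta^4$ with
$$I(T;A_mB_m\mid H_m)\le\eta^4.\tag{6}$$
Lemma 3 and Jensen's inequality give $\mathbb E\operatorname{Var}(p\mid H_m)\le\eta^2$.

**Output.** The players stop at $H_m$. Using public coins, they output 1 with probability $\bar p=\mathbb E[p\mid H_m]$. The error is
$$\mathbb E|f-\bar p|\le\mathbb E|f-p|+\sqrt{\mathbb E(p-\bar p)^2}\le\varepsilon+\eta.\tag{7}$$

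**Cost.** Each sample is conveyed by Lemma 4 with $q=P_T$. For Alice, the expected divergence is $I(T;XH_i)$, which is at most $k$ by (5). The same holds for Bob. So the expected communication is at most
$$2m(4k+9)\le C:=2k(4k+9)/\eta^4 .$$
Abort if the communication is about to exceed $C/\eta$. By Markov's inequality this adds at most $\eta$ to the error. Finally, fix all coins so that the error does not increase. This proves Theorem 1. $\square$

## 3. Proof of Corollary 2

**Partition bound.** Let $w$ be an optimal solution, with total weight $W=\mathsf{prt}_\varepsilon(f)$. For $t=(z,R)$, put $z(t)=z$ and
$$\Pr[T=t\mid x,y]=w_t\,\mathbf 1[(x,y)\in R].$$
The constraints say that this is a probability distribution whose label is wrong with probability at most $\varepsilon$. It factorizes because $R$ is a rectangle. Moreover,
$$I(T;XY)\le\mathbb E\,D\big(P_{T|XY}\,\|\,w/W\big)=\log W .$$

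**Information complexity.** Let $T$ be the transcript of a protocol, including the public coins, labelled by the output. The probability of each message, given the past, depends on only one input. So $T$ is a pseudotranscript. Independence of $X$ and $Y$ gives $I(T;X)\le I(TY;X)=I(T;X\mid Y)$. Hence
$$I(T;XY)=I(T;X)+I(T;Y\mid X)\le I(T;X\mid Y)+I(T;Y\mid X).$$

Apply Theorem 1 in each case. In the second case, take the infimum over protocols. $\square$

*Conventions.* We may assume that the public coins are discrete. The pair (error, information cost) is an average of points in the plane over the public coins, so by Carathéodory's theorem three coin values suffice. If only one player is required to know the output, announcing it adds at most 1 to $k$.

*Remark.* For the partition bound, even Lemma 4 can be skipped. Every distribution $P$ that a player samples satisfies $P(t)\le w_t$. The player can therefore scan public samples from $w/W$, accepting $t$ with probability $P(t)/w_t$. The first accepted position has mean $W$, so it takes at most $2\log W+1$ expected bits to send.

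## 4. Decision trees

Let $g:\{0,1\}^n\to\{0,1\}$, and let $\mathsf{QC}^\mu_\varepsilon(g)$ be the least depth of a decision tree with error at most $\varepsilon$ under $\mu$.

Let $t$ range over labelled subcubes, with label $z(t)$, subcube $C_t$, and set of fixed coordinates $S_t$. The query partition bound $\mathsf{qprt}_\varepsilon(g)$ is the minimum of $\sum_tw_t2^{|S_t|}$ over $w\ge0$, subject to two conditions for each $x$. The labelled subcubes containing $x$ must have total weight 1, and those among them labelled $g(x)$ must have weight at least $1-\varepsilon$.

**Theorem 5.** *Let $\mu$ be a bitwise product distribution and $d=\log\mathsf{qprt}_\varepsilon(g)$. Then for every $\eta>0$,*
$$\mathsf{QC}^\mu_{\varepsilon+2\eta}(g)\le d^2/\eta^3 .$$

This implies [HJR, Theorem 1.2], with the $O(d^2)$ dependence obtained in [G+]. The proof is a sampled version of the classical argument that decision-tree depth is at most the product of the two certificate complexities (see, for example, [BI]).

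*Proof.* For optimal $w$, let $\Pr[T=t\mid X=x]=w_t\mathbf 1[x\in C_t]$ and $p=\Pr[z(T)=1\mid X]$. Since $\mathbb E\,2^{|S_T|}\le2^d$, Jensen's inequality gives $\mathbb E|S_T|\le d$.

In round $i$, draw $A_i\sim P_{T|H_i}$ with fresh coins and query the unqueried coordinates in $S_{A_i}$. Append $A_i$ and the answers to $H_i$ to form $H_{i+1}$.

Condition on $H_i=h$. The input now has a product law $\nu$ in which the queried bits are constant. The pair $(T,A_i)$ consists of two independent copies of $T$, and has law
$$w_sw_t\,\nu(C_s)\,\nu(C_t).$$
Two independent draws of $T$ on the same input have law
$$w_sw_t\,\nu(C_s\cap C_t).$$
These expressions are equal unless $S_s\cap S_t$ contains an unqueried coordinate. Summing their difference over $z(s)\ne z(t)$, as in (4), gives
$$2\operatorname{Var}(p\mid H_i=h)\le\Pr[\text{round }i\text{ queries a new coordinate of }S_T\mid H_i=h].$$

The event on the right occurs in at most $|S_T|$ rounds. So $\sum_i\mathbb E\operatorname{Var}(p\mid H_i)\le d$, and some $m\le d/\eta^2$ has $\mathbb E\operatorname{Var}(p\mid H_m)\le\eta^2$. Stop at $H_m$ and answer as in (7), with error at most $\varepsilon+\eta$.

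Each $A_i$ has the same marginal law as $T$, so the expected number of queries is at most $md\le d^2/\eta^2$. Truncate at $d^2/\eta^3$ queries and fix the coins. $\square$

## 5. The smooth rectangle bound

In [HJR], (1) is deduced from a statement about the distributional smooth rectangle bound. Our proof gives that statement too.

By definition, $\mathsf{srec}^\mu_{\delta,\delta}(f)\le W$ means the following. For each $z\in\{0,1\}$ there are weights $w^z_R\ge0$ on rectangles, of total at most $W$, such that $p_z(x,y)=\sum_{R\ni(x,y)}w^z_R$ satisfies
$$p_z\le1\text{ everywhere},\qquad p_z\le\delta\text{ where }f\ne z,\qquad \mathbb E\big[p_z\mathbf 1[f=z]\big]\ge(1-\delta)\Pr[f=z].$$

**Theorem 6.** *Let $\mu$ be a product distribution and $k=\log(1+\mathsf{srec}^\mu_{\delta,\delta}(f))$. Then for every $\eta>0$,*
$$\mathsf{CC}^\mu_{6\delta+8\eta^2+\eta}(f)\le 2k(4k+9)/\eta^5 .$$

For $\delta=\eta=1/16$ the error is below 0.49. Since $\mathsf{srec}^\mu_{\delta,\delta}$ can only grow as $\delta$ decreases, this implies both parts of [HJR, Theorem 2.4], which require inverse-polynomial $\delta$.

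*Proof.* The constraints give $p_0p_1\le\delta$ everywhere, and $\mathbb E\,\big|p_z-\mathbf 1[f=z]\big|\le\delta$.

On input $(x,y)$, let $T=(z,R)$ with probability $\frac12w^z_R\mathbf 1[(x,y)\in R]$, and let $T=\bot$ with the remaining probability. These probabilities are bounded by the fixed weights $\frac12w^z_R$ and $1$, whose total is at most $2^k$. So $I(T;XY)\le k$, as in Section 3.

The four formulas in Lemma 3, and hence (3), still hold for $s,t\ne\bot$. Sum (3) over such pairs with different labels and apply Pinsker's inequality as before:
$$\tfrac12\big(\mathbb E[p_0]\,\mathbb E[p_1]-\mathbb E[p_0p_1]\big)\le2\sqrt{I(T;AB)}.\tag{8}$$

Run the protocol of Section 2.3. The conditional independence of the inputs, the bound (6) and the cost bound did not use the factorization of $T$. Put $\bar p_z=\mathbb E[p_z\mid H_m]$ and $\varphi_z=\Pr[f=z\mid H_m]$. Applying (8) conditionally on $H_m$, together with (6), gives
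$$\mathbb E[\bar p_0\bar p_1]\le\delta+4\eta^2 .$$
Also $\mathbb E|\varphi_z-\bar p_z|\le\delta$, and $\varphi_z,\bar p_z\in[0,1]$. Output the likelier value of $f$ given $H_m$. The error is
$$\mathbb E\min(\varphi_0,\varphi_1)\le2\,\mathbb E[\varphi_0\varphi_1]\le2\big(\mathbb E[\bar p_0\bar p_1]+2\delta\big)\le6\delta+8\eta^2 .$$
Truncating and fixing the coins adds at most $\eta$. $\square$

## References

[A] S. Aaronson. The complexity of agreement. STOC 2005. arXiv:cs/0406061.

[BI] M. Blum and R. Impagliazzo. Generic oracles and oracle classes. FOCS 1987.

[G+] D. Gavinsky, R. Jain, H. Klauck, S. Kundu, T. Lee, M. Santha, S. Sanyal and J. Vihrovs. Quadratically tight relations for randomized query complexity. arXiv:1708.00822.

[HJMR] P. Harsha, R. Jain, D. McAllester and J. Radhakrishnan. The communication complexity of correlation. IEEE Transactions on Information Theory 56(1), 2010.

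[HJR] P. Harsha, R. Jain and J. Radhakrishnan. Partition bound is quadratically tight for product distributions. ICALP 2016. arXiv:1512.01968.

[JK] R. Jain and H. Klauck. The partition bound for classical communication complexity and query complexity. CCC 2010.

[K] G. Kol. Interactive compression for product distributions. STOC 2016. ECCC TR15-168.

[KLLRX] I. Kerenidis, S. Laplante, V. Lerays, J. Roland and D. Xiao. Lower bounds on information complexity via zero-communication protocols and applications. FOCS 2012. arXiv:1204.1505.

[KS] Y. Kong and G. Schoenebeck. False consensus, information theory, and prediction markets. arXiv:2206.02993.

[PP] M. M. Prabhakaran and V. M. Prabhakaran. Rényi information complexity and an information theoretic characterization of the partition bound. arXiv:1511.07949.

[RT] P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. SODA 2012.

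[Sh] A. A. Sherstov. Compressing interactive communication under product distributions. FOCS 2016. ECCC TR16-081.

[Sm] C. Smyth. Reimer's inequality and Tardos' conjecture. STOC 2002.
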